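# A short proof of Lee's theorem on the Seiberg–Witten equations over three-manifolds with Euclidean ends

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Let $\hat M$ be a closed, connected, oriented 3-manifold, and give $M=\hat M\setminus\{\infty\}$ a metric that is Euclidean outside a compact set. Y.-J. Lee [L1] studied the Seiberg–Witten equations on $M$ with perturbation $t\theta+w$. Here $t\ge0$, the closed 2-form $\theta$ is asymptotic to $dx_1\wedge dx_2$, and the closed 2-form $w$ decays. We give a new proof of her main theorem. The parameter spaces, which include hers, are defined in §2.2. "Generic" means belonging to a residual set.

**Theorem.** *Fix a $\mathrm{Spin}^c$ structure on $M$.*

*(a) Let $t=0$ and $b_1(M)>1$. For generic $(g,w)$ the moduli space $\mathcal M_{g,w}$ is a compact 0-manifold. The moduli spaces of two generic pairs are cobordant.*

*(b) Let $t>0$. The moduli space $\mathcal M_{g,w,t}$ is the disjoint union of subsets $\mathcal M^n$ of vortex number $n\ge0$. For generic $(g,w)$ the following hold.*

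1. *$\mathcal M^n$ is a smooth manifold of dimension $2n$.*
2. *The centers of the limiting vortices at $x_3=\pm\infty$ define a smooth proper map $\partial_+\times\partial_-:\mathcal M^n\to\mathrm{Sym}^n\mathbb R^2\times\mathrm{Sym}^n\mathbb R^2$.*
3. *Outside a compact subset of $\mathcal M^n$, every point has a neighborhood diffeomorphic to $\mathcal N\times\mathcal R$, with $\mathcal N$ open in some $\mathcal M^p$, $p<n$, and $\mathcal R$ open in $\mathrm{Sym}^{n-p}\mathbb R^2$. The $\mathcal R$-coordinate records the $n-p$ distant centers. The $\mathcal N$-coordinate is determined by the solution on a compact set.*
4. *For any $t_1,t_2>0$ and generic $(g_1,w_1)$, $(g_2,w_2)$, the two spaces $\mathcal M^n$ are joined by a cobordism over which $\partial_+\times\partial_-$ extends as a proper map.*

### 1.1 Motivation

These moduli spaces are meant to serve as local models in a three-dimensional version of Taubes's $SW=Gr$; see [L1, §1.1] and [L2]. The proof in [L1], which is the only one we know, has four long components:

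- pointwise decay estimates in coordinates adapted to $\theta$;
- configuration spaces fibered over spaces of approximate vortices;
- a weighted Fredholm theory built from spectral projections and parametrices;
- a gluing theorem.

We use none of them. We do not reprove the gluing theorem [L1, Theorem 6.3.3], whose existence statement is not part of the theorem above.

### 1.2 Outline and summary of results

- Section 2 sets up the equations and proves one estimate for coercive operators.
- Section 3 uses it to find the limits of solutions at infinity.
- Section 4 fixes the gauge. For $t=0$ it transfers the problem to $\hat M$.
- Section 5 applies the same estimate to the deformation operator and computes the index.
- Section 6 proves the theorem.
- The Appendix collects what we need about planar vortices.

### 1.3 Methods and historical background

Four observations shorten the proof.

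1. The equations are conformally invariant, so for $t=0$ they are the equations on $\hat M$.
2. For $t>0$, half of the fields satisfy a coercive second-order equation, and they control the $x_3$-derivative of the other half. We put a summable norm on just these quantities. The Seiberg–Witten map is then a quadratic map of Banach spaces, and the limiting vortices need not be subtracted.
3. The deformation operator is symmetric, so Green's formula gives its index.
4. Once the dimension is known, the product structure on the ends only requires a derivative to be injective. This follows by compactness.

Several ingredients are borrowed. The estimate for the small spinor component goes back to Taubes [T2] and Kronheimer–Mrowka [KM1]. Integrating it in a temporal gauge is Lee's idea [L1, §3.3], and the block form of the deformation operator is taken from [T3] and [L1]. Lemma 2.2.2 is Agmon's argument [A]. The index count adapts the half-dimension argument of [APS]; compare the Lagrangian boundary values in [N]. Conformal covariance of the Dirac operator is classical [H], and is used for related coupled equations on $\mathbb R^3$ and $S^3$ in [RS]. The refined Kato inequality is in [CGH, F]. Section 6.1 follows the usual transversality scheme [KM2, S].

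### 1.4 Notation and conventions

We write $H^k$ for $L^2_k$, defined with the connection of the solution under discussion. We put $\Delta=d^*d$, $z=x_1+ix_2$, $\nabla_{\bar z}=\nabla_1+i\nabla_2$ and $\nabla_z=\nabla_1-i\nabla_2$.

We use Sobolev multiplication, interior elliptic estimates and the Sard–Smale theorem freely. We also use unique continuation [BMW]: on a connected manifold, a solution of a Dirac equation with locally bounded potential that vanishes on an open set is zero.

## 2 Preliminaries

### 2.1 The equations

Let $\sigma$ be Clifford multiplication on the spinor bundle $S$, given in an oriented orthonormal frame by the Pauli matrices $\sigma_j$. For a real 1-form $a$ put $\nabla_{A+a}=\nabla_A-ia$. Let $F_A$ be $i/2$ times the curvature of $\det S$, so that $F_{A+a}=F_A+da$. Set
$$D_A=i\sum\sigma_j\nabla_j,\qquad \tau(\psi,\eta)_j=\mathrm{Re}\langle\psi,\sigma_j\eta\rangle,\qquad \tau(\psi)=\tau(\psi,\psi).$$
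Up to normalization, the equations of [L1] for $c=(A,\psi)\in H^2_{loc}$ are
$$D_A\psi=0,\qquad F_A+*\tau(\psi)=\omega:=t\theta+w. \tag{2.1}$$
Moduli spaces are quotients by all gauge transformations, with the $H^2_{loc}$ topology. The Weitzenböck formula gives
$$\nabla^*\nabla\psi+|\psi|^2\psi=\sigma(*\omega)\psi-\tfrac14\mathrm{scal}\cdot\psi. \tag{2.2}$$

Under the substitution $(g,\psi)\mapsto(\Omega^2g,\Omega^{-1}\psi)$, the spinor $D_A\psi$ is multiplied by $\Omega^{-2}$ and the 2-form $*\tau(\psi)$ is unchanged. Hence **(2.1) is conformally invariant**. In particular, replacing $g$ by $tg$ and $x$ by $\sqrt t\,x$ reduces $t>0$ to $t=1$. From now on $t$ is $0$ or $1$.

We use the inner product with norm $|\phi|^2+|a|^2+2|\eta|^2$ on triples $\xi=(\phi,a,\eta)$ consisting of a real function, a real 1-form and a spinor. The infinitesimal gauge action is $d_c\gamma=(d\gamma,i\gamma\psi)$, and $d_c^*d_c=\Delta+2|\psi|^2$. At a solution $c$ define
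$$\mathcal F(\xi)=\Big(d_c^*(a,\eta),\ *(F_{A+a}-\omega)+\tau(\psi+\eta)+d\phi,\ (D_{A+a}+i\phi)(\psi+\eta)\Big). \tag{2.3}$$
Then $\mathcal F(\xi)=\mathcal D\xi+\mathcal Q(\xi,\xi)$, where $\mathcal D$ is elliptic and formally self-adjoint and
$$\mathcal Q(\xi,\xi)=\big(0,\ \tau(\eta),\ (\sigma(a)+i\phi)\eta\big).$$
Take the divergence of the second component and use $d^*\tau(\psi)=2\mathrm{Re}\langle\psi,iD_A\psi\rangle$. This gives
$$\mathcal F(\xi)=0\ \Rightarrow\ \Delta\phi+2|\psi+\eta|^2\phi=0,\qquad\quad \mathcal D\xi=0\ \Rightarrow\ \Delta\phi+2|\psi|^2\phi=0. \tag{2.4}$$

### 2.2 Analysis on manifolds with Euclidean ends

Fix a compact $K\subset M$ with $M\setminus K=\{|x|>R\}\subset\mathbb R^3$, and call $M\setminus K$ *the end*. Extend $x$ smoothly over $K$ with $|x|\le R$. Let $\chi_0$ be a cutoff equal to 1 on $|x|\le 3R/2$ and supported in $|x|<2R$. Let $\chi$ be a cutoff equal to 1 on $|x|\le3R$ and supported in $|x|<4R$.

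Cover $M$ by the cubes
$$B_y=\{|x-15Ry|_\infty<10R\},\qquad y\in\mathbb Z^3.$$
Only $B_0$ meets the support of $\chi$. For a section $u$, let $[u]_k$ be the sequence $y\mapsto\|u\|_{H^k(B_y)}$. If $u$ is defined only on the end, we use $B_0\setminus K$ in place of $B_0$. For sequences $s$ put
$$\|s\|_\infty=\sup_{y_3}\Big(\sum_{y_1,y_2}s_y^2\Big)^{1/2},\qquad \|s\|_1=\sum_{y_3}\Big(\sum_{y_1,y_2}s_y^2\Big)^{1/2}.$$
Let $U^k$ be the space with norm $\|[u]_k\|_\infty$, and let $\mathbf 1_0$ be the indicator sequence of $y=0$. A sequence is called *bounded* if $\sup_y s_y<\infty$. Let $E$ denote convolution with $e^{-\delta|y|}$, for a small $\delta>0$ that may decrease during the argument. It acts boundedly in both norms and on bounded sequences.

**2.2.1 Definition.** Fix a closed form $\theta\in H^1_{loc}$ with $\|[\theta-dx_1\wedge dx_2]_1\|_1<\infty$ on the end. Let $W$ be any separable Banach space of closed 2-forms that contains the smooth compactly supported ones and satisfies $\|[w]_1\|_1\le C\|w\|_W$. The parameter space $\mathcal P$ consists of the pairs $q=(g,w)$, where $w\in W$ and $g$ is an $H^9_{loc}$ metric that is Euclidean on the end.

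Lee's harmonic forms $\theta$ qualify, since they differ from $dx_1\wedge dx_2$ by $O(|x|^{-3})$, with derivative $O(|x|^{-4})$. Her spaces of $w$, namely $H^1$ with weight $|x_3|^\epsilon$ for $1<\epsilon<3/2$, qualify by Cauchy–Schwarz.

Spinor bundles for different metrics are identified in the usual way. A constant is *uniform* if it depends only on a compact subset of $\mathcal P$ and, once that is defined, on the vortex number.

**2.2.2 Lemma.** *Let $\nabla$ be a unitary connection, uniformly bounded in $H^2$ in suitable local gauges. Let $V\ge0$ be a bounded function such that*
$$\int f^2\le\Lambda\int\big(|df|^2+Vf^2\big) \tag{2.5}$$
*for all compactly supported $f$. Put $L=\nabla^*\nabla+V$. If $u\in H^1_{loc}$ and the sequences $[u]_0$, $[Lu]_0$ are bounded, then*
$$[u]_2\le CE[Lu]_0 .$$
*Moreover $L:U^2\to U^0$ is an isomorphism.*

*Proof.* Let $\varrho$ be a small multiple of $|x-15Ry|$. Testing against $e^{-2\varrho}u$ gives
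$$\int|\nabla(e^{-\varrho}u)|^2+V|e^{-\varrho}u|^2=\int e^{-2\varrho}\big(\mathrm{Re}\langle Lu,u\rangle+|d\varrho|^2|u|^2\big).$$
By Kato's inequality and (2.5), $\|e^{-\varrho}u\|_{L^2}\le2\Lambda\|e^{-\varrho}Lu\|_{L^2}$. The interior estimate near $B_y$ now gives the inequality. To solve $Lu=f$, split $f$ by a partition of unity, solve for each piece by Lax–Milgram, and add the solutions using the inequality. ∎

## 3 Properties of Seiberg–Witten solutions

### 3.1 Local bounds

**3.1.1 Lemma.** *In suitable gauges on unit balls, all solutions are uniformly bounded in $H^2\times H^3$. In particular $\psi$ and $\nabla_A\psi$ are uniformly bounded. If $c_i$ solves (2.1) for $q_i$ and $q_i\to q$, then after gauge transformations a subsequence converges in $H^2_{loc}$ to a solution for $q$.*

*Proof.* By (2.2), $\Delta|\psi|+|\psi|^3\le V|\psi|$, where $V=|\omega|+|\mathrm{scal}|$ is bounded in $L^6$ on unit balls. Test against $\kappa^4|\psi|$, with $\kappa$ a cutoff. The quartic term absorbs the others, so $|\psi|$ is locally bounded in $H^1\subset L^6$. Then $V|\psi|$ is locally bounded in $L^3$, and the local estimate for subsolutions bounds $\sup|\psi|$.

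In a local Coulomb gauge, (2.1) now bounds in turn $A$ in $W^{1,6}$, $\psi$ in $H^2$, $A$ in $H^2$ and $\psi$ in $H^3$. Along a subsequence, $\psi_i$ converges in $H^2_{loc}$. Hence $F_{A_i}$ converges in $H^1_{loc}$ and $A_i$ in $H^2_{loc}$. The local gauges patch together in the standard way. ∎

### 3.2 Asymptotics for $t=1$

On the end, write $*\omega=dx_3+h$, and split $\psi=(\alpha,\beta)$ into the eigenspaces of $\sigma_3$. The equations become
$$\begin{aligned}\nabla_3\alpha&=-\nabla_z\beta,& (*F)_1+i(*F)_2&=h_1+ih_2-2\bar\alpha\beta,\\ \nabla_{\bar z}\alpha&=\nabla_3\beta,& F_{12}&=1-|\alpha|^2+|\beta|^2+h_3.\end{aligned} \tag{3.1}$$
By (2.2), $(\nabla^*\nabla+1+|\psi|^2)\beta$ is the second component of $\sigma(h)\psi$. Apply Lemma 2.2.2 to $(1-\chi_0)\beta$ and then use (3.1). With $\mu:=CE([h]_1+\mathbf 1_0)$ we obtain, for $j=1,2$,
$$[\beta]_2+[h]_1+[\nabla_3\alpha]_1+[\nabla_{\bar z}\alpha]_1+[F_{3j}]_1+\mathbf 1_0\le\mu. \tag{3.2}$$
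We have $\|\mu\|_1<\infty$. Moreover the part of $\mu$ outside a large finite set has uniformly small $\|\cdot\|_1$-norm.

Define the local distance modulo gauge by
$$d_y(c,c')=\inf_u\|u\cdot c'-c\|_{H^1(B_y)}.$$
For distances at most 1 it is symmetric and satisfies the triangle inequality, up to uniform factors. We regard a planar vortex (see the Appendix) as an $x_3$-independent configuration with $\beta=0$.

Call a solution *admissible* if $F_A$ is square integrable on some plane $x_3=s>R$. For $t=1$ the moduli space consists of the admissible solutions.

**3.2.1 Proposition.** *Every solution has limiting vortices $v_\pm=(A_\pm,\alpha_\pm)$, and*
$$d_y(c,v_\pm)\le\nu_y:=C\sum_{k\ge0}\mu_{y\pm ke_3}\qquad(y\ne0,\ \pm y_3\ge0). \tag{3.3}$$
*The solution is admissible if and only if $v_+$ is finite. In that case $v_+$ and $v_-$ have the same vortex number $n$, and $V=2|\psi|^2$ satisfies (2.5) with a uniform constant.*

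*Proof.* Use a temporal gauge ($A_3=0$) on $\{x_3>R\}\cup\{|z|>R\}$. For $j=1,2$,
$$\partial_3A_j=F_{3j},\qquad\partial_3\alpha=\nabla_3\alpha,\qquad\partial_3\nabla_j\alpha=\nabla_j\nabla_3\alpha-iF_{3j}\alpha.$$
By (3.2) the right sides are integrable in $x_3$, with values in $H^1$, $L^2$ and $L^2$ of the plane respectively. Integrating gives a limit $v_+$, with the difference tending to zero in $H^1(\mathbb C)$. Integrating over a single column of cubes gives (3.3). By (3.1) and (3.2) the limit is a vortex. The same argument produces $v_-$.

The part of $\nu$ outside a large finite set has uniformly small $\|\cdot\|_\infty$-norm. Also $|\alpha|$ and $|\alpha_\pm|$ are uniformly Lipschitz. Therefore
$$|\alpha|-|\alpha_\pm|\to0\quad\text{uniformly as }|x|\to\infty\text{ with }\pm x_3\ge0. \tag{3.4}$$

On a plane $x_3=s>R$, the functions $F_{12}$ and $1-|\alpha_+|^2$ differ by an $L^2$ function. A Lipschitz $L^2$ function tends to zero at infinity, so admissibility implies that $v_+$ is finite. The converse follows from (V2). If $v_+$ is finite then so is $v_-$, by (3.4) on $x_3=0$.

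By (3.4), $\alpha$ has no zeros on a wide vertical cylinder. Close the cylinder by two distant horizontal discs. The line bundle containing $\alpha$ has square $\det S$, and the resulting surface bounds, so this bundle has degree zero on it. Hence $\alpha$ has the same winding number around the two discs. These winding numbers are the vortex numbers of $v_\pm$.

Finally, by (3.4) and (V2), every ball of a certain uniform radius contains a unit ball on which $|\psi|\ge\frac12$. The Poincaré inequality then gives (2.5). ∎

The proof shows that an admissible solution has $\psi$ bounded, $\beta\in H^2$, and $F_A,\nabla_A\psi\in L^2$ on all planes $|x_3|=s>R$. Our notion of admissibility therefore agrees with [L1, Definition 3.1.1].

Let $\partial_\pm c\in\mathrm{Sym}^n\mathbb C$ be the zero divisor of $\alpha_\pm$.

**3.2.2 Corollary.** *Let $(q_i,c_i)\to(q,c)$ locally, with each $c_i$ admissible of vortex number $n$. Then $c$ is admissible, of vortex number $p\le n$, and $\partial_\pm c_i\to\partial_\pm c$ on compact subsets of $\mathbb C$. In particular $p=n$ if and only if $\partial_+c_i$ is bounded. In that case $\partial_\pm c_i\to\partial_\pm c$ in $\mathrm{Sym}^n\mathbb C$.*

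*Proof.* The convergence in (3.4) is uniform in $i$, so $|\alpha_\pm(c_i)|\to|\alpha_\pm(c)|$ locally uniformly. Every local limit of the vortices $v_\pm(c_i)$ is thus a finite vortex with modulus $|\alpha_\pm(c)|$. The modulus determines the divisor. Now apply (V2). ∎

### 3.3 Asymptotics for $t=0$

Integrating $\partial_3f^2$ and $\partial_3f^4$ in $x_3$ and applying the Sobolev inequality gives, for decaying functions on $\mathbb R^3$,
$$\|f\|_{L^2(x_3=s)}\le C\|df\|_{L^{3/2}},\qquad\|f\|_{L^4(x_3=s)}\le C\|df\|_{L^2}. \tag{3.5}$$

**3.3.1 Proposition.** *Every solution satisfies $\int_{|x|>\ell^2}|\psi|^3\le C(\log\ell)^{-2}$ for $\ell\ge\ell_0$, where $C$ and $\ell_0$ are uniform.*

*Proof.* The Dirac equation gives $|\nabla_1\psi|^2\le2(|\nabla_2\psi|^2+|\nabla_3\psi|^2)$ in any frame, and so $|d|\psi||^2\le\frac23|\nabla\psi|^2$. Together with (2.2), this shows that $u=|\psi|^{1/2}$ satisfies
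$$2\Delta u+u^5\le|w|u$$
on the end, wherever $u>0$.

Let $\kappa$ be a cutoff with compact support in $|x|\ge\ell$, and put $u_\varepsilon=(u-\varepsilon)_+$. Testing against $\kappa^6u_\varepsilon$ gives
$$2\int|d(\kappa^3u_\varepsilon)|^2+\int\kappa^6u_\varepsilon^6\le\int|w|(\kappa^3u_\varepsilon)^2+18\int\kappa^4|d\kappa|^2u_\varepsilon^2+O(\varepsilon).$$
The integral $\int\|w\|_{L^2(x_3=s,\,|x|>\ell)}\,ds$ is uniformly small for large $\ell$. So by (3.5) the term involving $w$ is absorbed by the first term on the left. Apply Young's inequality to the next term and let $\varepsilon\to0$. We get
$$\int\kappa^6|\psi|^3\le C\int|d\kappa|^3.$$
Take $\kappa$ piecewise linear in $\log|x|$, rising on $[\ell,\ell^2]$ and falling on $[\ell',\ell'^2]$, and let $\ell'\to\infty$. ∎

## 4 Configurations and the gauge group action

### 4.1 The case $t=0$

Choose $\Omega>0$ equal to $|x|^{-2}$ for large $|x|$. By inversion, $\hat g=\Omega^2g$ extends to a metric on $\hat M$ that is flat near $\infty$. Put $\hat\psi=\Omega^{-1}\psi$. This change preserves the $L^3$ norms of spinors and 1-forms, and the $L^{3/2}$ norm of 2-forms. The $\mathrm{Spin}^c$ structure extends over $\infty$. Fix a smooth connection $A_0$ on $\hat M$, flat near $\infty$.

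We first remove the part of $w$ near infinity. The form $w$ has no flux through large spheres. Cutting off a primitive on a shell, we extend $w|_{|x|>2R}$ to a closed form $\tilde w$ on $\mathbb R^3$, linearly and boundedly in $w$. Put $\tilde a=d^*\Delta^{-1}\tilde w$. By (3.5) and the Calderón–Zygmund inequality,
$$|\langle\tilde a,f\rangle|=|\langle\tilde w,d\Delta^{-1}f\rangle|\le C\|w\|_W\|f\|_{L^{3/2}}.$$
Thus $a_w=(1-\chi)\tilde a$ lies in $L^3$, and $w-da_w\in H^1$ is supported in a fixed compact set. Both are bounded linear functions of $w$.

With $A=A_0+a_w+\hat a$, the equations read
$$\hat D_A\hat\psi=0,\qquad F_{A_0}+d\hat a+\hat*\,\hat\tau(\hat\psi)=w-da_w. \tag{4.1}$$

**4.1.1 Proposition.** *The moduli space on $M$ is the space of solutions $(\hat a,\hat\psi)\in H^1(\hat M)$ of (4.1), modulo $H^2$ gauge transformations. If $q_i\to q$, any sequence of solutions for $q_i$ has a subsequence converging in $H^1(\hat M)$ modulo gauge.*

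*Proof.* Take a solution on $M$. By Proposition 3.3.1, $\hat\psi\in L^3(\hat M)$. Hence the form $F_A-F_{A_0}-da_w$ lies in $L^{3/2}(\hat M)$. It is closed across $\infty$, because the logarithmic cutoffs have $\|d\kappa\|_{L^3}\to0$.

Restriction from $\hat M$ to $M$ is an isomorphism on $H^1(\,\cdot\,;\mathbb R)$ and $H^2(\,\cdot\,;\mathbb R)$. By Hodge theory for a fixed metric on $\hat M$, we may therefore change gauge so that $\hat a\in W^{1,3/2}(\hat M)\subset L^3$ and $d^*\hat a=0$. We may also keep the harmonic part of $\hat a$ in a fixed bounded set. The same cutoffs extend the Dirac equation across $\infty$, and so $\hat\psi\in W^{1,3/2}$.

Write $a_w+\hat a=a'+a''$, with $a'$ smooth and $a''$ small in $L^3$. Then
$$\big(\hat D_{A_0}+i+\sigma(a'')\big)\hat\psi=\big(i-\sigma(a')\big)\hat\psi. \tag{4.2}$$
The operator on the left is invertible from $W^{1,r}$ to $L^r$ for $r=\frac32$ and for $r=2$. Hence $\hat\psi\in H^1$, and then $\hat a\in H^1$ by (4.1).

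Conversely, an $H^1$ solution of (4.1) restricts to a solution on $M$, by elliptic regularity in Coulomb gauge. A gauge transformation on $M$ between two $H^1$ solutions has $u^{-1}du\in H^1(\hat M)$, so it lies in $H^2(\hat M)$.

Now consider a sequence of solutions. By Lemma 3.1.1 and Proposition 3.3.1, the forms $\hat\tau(\hat\psi_i)$ converge in $L^{3/2}$ along a subsequence. In the gauge above, a further subsequence of $\hat a_i$ converges in $W^{1,3/2}$. One form $a'$ then serves in (4.2) for all large $i$. So $\hat\psi_i$ is bounded in $H^1$ and subconverges in $L^2$. By (4.2) it then converges in $H^1$, and by (4.1) so does $\hat a_i$. ∎

Hardy's inequality on $\hat M$ gives $\psi\in L^2(M)$, so $\psi\in H^2$ and $F_A\in H^1$. The construction of $\tilde a$, applied to $F_A$, gives a gauge on the end with $A\in L^6$ and $\nabla A\in H^1$. Thus every solution with $t=0$ is admissible in Lee's sense.

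Suppose $\hat\psi\ne0$. Then $d_c^*d_c:H^2\to L^2$ is invertible on $\hat M$, and the implicit function theorem gives the usual slice $d_c^*(a,\eta)=0$. The map (2.3), formed on $\hat M$ from (4.1), is smooth from $\mathcal P\times H^1$ to $L^2$. Multiplication by an $L^3$ function is compact from $H^1$ to $L^2$. So $\mathcal D$ is a symmetric Fredholm operator of index zero, and its kernel represents its cokernel.

### 4.2 The case $t=1$

**4.2.1 Proposition.** *Let $c$ be admissible.*

1. *Let $(q_i,c_i)\to(q,c)$ locally, where all these solutions have the same vortex number. After gauge transformations, $c_i-c\to0$ in $U^1$ and $d_c^*(c_i-c)=0$ for large $i$.*
2. *Two gauge equivalent configurations that are $U^1$-close to $c$ and lie in $c+\ker d_c^*$ are equal.*

*Proof.* Let $O$ be a cube $B_y$ or a nonempty intersection of two cubes. The norms $\|\psi\|_{L^2(O)}$ have a positive lower bound. For any finite number of $O$ this follows from unique continuation, and for the rest it follows from (3.3). By Morrey's inequality, a circle-valued function $u$ on $O$ for which
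$$\varepsilon=\|du/u\|_{H^1(O)}+\|(u-1)\psi\|_{L^2(O)}$$
is small has the form
$$u=e^{i\gamma},\qquad\|\gamma\|_{H^2(O)}\le C\varepsilon. \tag{4.3}$$

For (1), we first show that $\|d(c,c_i)\|_\infty\to0$. For finitely many $y$ we use local convergence. For the remaining $y$,
$$d_y(c,c_i)\le C\big(\nu_y(c)+d_y(v_\pm(c),v_\pm(c_i))+\nu_y(c_i)\big).$$
The outer terms are uniformly small in $\|\cdot\|_\infty$. The middle term tends to zero in that norm, by Corollary 3.2.2 and (V2).

Choose $u_y$ on $B_y$ realizing $d_y(c,c_i)$. By (4.3), on each overlap $u_y/u_{y'}=e^{i\gamma_{yy'}}$ with $\|\gamma_{yy'}\|_{H^2}\le C(d_y+d_{y'})$. These functions are pointwise small, so they form a cocycle. Let $\{\rho_y\}$ be a partition of unity with bounded derivatives. Then the functions
$$u_y\exp\Big(-i\sum_{y'}\rho_{y'}\gamma_{yy'}\Big)$$
agree on overlaps. They define a global gauge in which $c_i-c\to0$ in $U^1$.

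The map $(\gamma,\xi)\mapsto d_c^*(e^{i\gamma}(c+\xi)-c)$ is smooth from $U^2\times U^1$ to $U^0$. Its $\gamma$-derivative at the origin is $\Delta+2|\psi|^2$, which is invertible by Lemma 2.2.2. The implicit function theorem proves (1). Its uniqueness clause, together with (4.3) on each cube, proves (2). ∎

## 5 Fredholm theory

In this section $t=1$, and $c$ is admissible of vortex number $n$.

### 5.1 The deformation operator

On the end write $\eta=(\eta_1,\eta_2)$ and regroup the components of $\xi$ as
$$\xi_1=(b,\eta_1),\quad b=a_1+ia_2;\qquad\quad\xi_2=(\zeta,\eta_2),\quad\zeta=a_3+i\phi.$$
Regroup $f=\mathcal D\xi$ in the same way. Expanding (2.3) gives
$$f_1=i\nabla_3\xi_1+\Theta^*\xi_2+\beta J\xi_1,\qquad f_2=\Theta\xi_1-i\nabla_3\xi_2-\beta J\xi_2. \tag{5.1}$$
Here $J(b,\eta)=(2\bar\eta,\bar b)$, and
$$\Theta(b,\eta)=(-i\nabla_zb+2\bar\alpha\eta,\ i\nabla_{\bar z}\eta+\alpha b),\qquad\Theta^*(\zeta,\eta)=(-i\nabla_{\bar z}\zeta+2\bar\alpha\eta,\ i\nabla_z\eta+\alpha\zeta). \tag{5.2}$$
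The quadratic term is
$$\mathcal Q_1=(2\bar\eta_1\eta_2,\ \zeta\eta_1+\bar b\eta_2),\qquad\mathcal Q_2=(|\eta_1|^2-|\eta_2|^2,\ b\eta_1-\bar\zeta\eta_2). \tag{5.3}$$
Every term of $\mathcal Q_1$ contains a factor from $\xi_2$. This suggests the following norms.

**5.1.1 Definition.** Put
$$N(\xi)=[\xi_2]_2+[\nabla_3\xi_1]_1+\|\chi\xi\|_{H^2}\mathbf 1_0,\qquad N'(f)=[f_1]_1+[\nabla_3f_2]_0+\|\chi f\|_{H^1}\mathbf 1_0.$$
Let $X$ and $Y$ be the Banach spaces with norms
$$\|\xi\|_X=\|\xi\|_{U^1}+\|N(\xi)\|_1,\qquad\|f\|_Y=\|f\|_{U^0}+\|N'(f)\|_1.$$

From (3.2), (5.1), (5.3) and the multiplications $H^1\cdot H^1\subset L^2$ and $H^2\cdot H^1\subset H^1$, we get
$$N'(\mathcal D\xi)\le C\big(N(\xi)+\mu[\xi]_1\big),\qquad N'(\mathcal Q(\xi,\xi'))\le C\big(N(\xi)[\xi']_1+[\xi]_1N(\xi')\big). \tag{5.4}$$
Hence $\mathcal D:X\to Y$ and $\mathcal Q:X\times X\to Y$ are bounded.

In temporal gauge, $\xi_1$ has limits $\xi^\pm\in H^1(\mathbb C)$ as $x_3\to\pm\infty$, and $f_2$ has limits $f^\pm\in L^2(\mathbb C)$. All limits occur, as one sees by cutting off $x_3$-independent sections. We have $(\mathcal D\xi)^\pm=\Theta_\pm\xi^\pm$, where $\Theta_\pm$ is the operator (5.2) at $v_\pm$.

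**5.1.2 Lemma.** *The following hold with uniform constants. If $[\xi]_1$ and $N'(\mathcal D\xi)$ are bounded, then*
$$N(\xi)\le CE\big(N'(\mathcal D\xi)+\mu[\xi]_1\big). \tag{5.5}$$
*If $\xi\in X$, then*
$$\|\xi\|_{U^1}\le C\big(\|N(\xi)\|_1+\|\xi^+\|_{H^1(\mathbb C)}\big). \tag{5.6}$$

*Proof.* Let $L$ be the diagonal operator $(\Delta+2|\psi|^2,\ \nabla^*\nabla+1+|\psi|^2)$. By (5.2) and (3.1),
$$(\Theta\Theta^*-\nabla_3^2)\xi_2=L\xi_2+\big(-2|\beta|^2\zeta-2i\,\overline{\nabla_{\bar z}\alpha}\,\eta_2,\ \ i(\nabla_{\bar z}\alpha)\zeta+h_3\eta_2\big).$$
The commutator $[\Theta,\nabla_3]$ has order zero, with coefficients $\nabla_3\alpha$ and $F_{3j}$. So (5.1) and (3.2) give
$$L\xi_2=\Theta f_1-i\nabla_3f_2+\mathrm{error},\qquad[\mathrm{error}]_0\le C\mu[\xi]_1.$$
Lemma 2.2.2, applied to $(1-\chi_0)\xi_2$, and the interior estimate for $\chi\xi$ bound the first and third terms of $N(\xi)$. The first equation of (5.1) then bounds the second term. This proves (5.5).

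Let $\Sigma\subset\mathbb C$ be a disc or the exterior of a disc. Away from $K$, the norms over $\Sigma\times\{s\}$ satisfy
$$\Big|\frac d{ds}\|\xi_1\|_{H^1}\Big|\le\|\nabla_3\xi_1\|_{H^1}+C\sum_j\|F_{3j}\|_{H^1}\|\xi_1\|_{H^1}.$$
The integrals over $s$ of $\|\nabla_3\xi_1\|_{H^1}$ and $\|F_{3j}\|_{H^1}$ are at most $C\|N(\xi)\|_1$ and $C\|\mu\|_1$.

Apply Gronwall's inequality downward from $+\infty$ on $\{|z|>R\}$ and on $\{|z|<2R,\ x_3>R\}$. On $\{|z|<2R,\ x_3<-R\}$ apply it starting from a slice where $\chi=1$. The rest of $M$ lies in $\{\chi=1\}$. This proves (5.6). ∎

### 5.2 Fredholmness and the index

Let $X_0\subset X$ and $Y_0\subset Y$ be the subspaces where both limits vanish. Put $\mathcal K=\ker\mathcal D\subset X$ and $\mathcal K_0=\mathcal K\cap X_0$. By (5.5), $\mathcal K$ contains every $U^1$ solution of $\mathcal D\xi=0$.

The $L^2$ pairing of $Y$ with $X$ converges absolutely, because $f_1$ and $\xi_2$ are summable in $x_3$. By (5.1), Green's formula for $\xi,u\in X$ is
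$$\langle\mathcal D\xi,u\rangle-\langle\xi,\mathcal Du\rangle=\langle i\xi^+,u^+\rangle-\langle i\xi^-,u^-\rangle. \tag{5.7}$$

**5.2.1 Theorem.** *The operator $\mathcal D:X\to Y$ is Fredholm of index $2n$. The $L^2$ pairing identifies its cokernel with $\mathcal K_0^*$.*

*Proof.* Let $\Pi$ be the projection onto $\ker\Theta_+$. By (V3),
$$\|\xi^+\|_{H^1}\le C(\|\mathcal D\xi\|_Y+|\Pi\xi^+|).$$
Since $\mu$ has small tails, $\|\mu[\xi]_1\|_1$ is at most a small multiple of $\|\xi\|_{U^1}$ plus a constant times the $H^1$ norm of $\xi$ on a compact set. Combining (5.5), (5.6) and the interior estimate, we find a compact $K'\subset M$ with
$$\|\xi\|_X\le C\big(\|\mathcal D\xi\|_Y+\|\xi\|_{L^2(K')}+|\Pi\xi^+|\big).$$
The last two terms are compact. So $\mathcal K$ is finite dimensional, and $\mathcal DX$ and $\mathcal DX_0$ are closed.

Next we show that $Y_0/\mathcal DX_0\cong\mathcal K^*$. Compactly supported $H^1$ sections are dense in $Y_0$: cut off and mollify, using Friedrichs' lemma for the term $\chi f$. A functional on $Y_0$ is therefore determined by a distribution $u$. The $Y$-norm of a section supported in one horizontal layer of cubes is bounded by its $H^1$ norm, so $u$ is uniformly $H^{-1}$ on such layers.

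If the functional annihilates $\mathcal DX_0$, then $\mathcal Du=0$. Interior regularity gives $u\in U^1$, so $u\in\mathcal K$. Conversely, every $u\in\mathcal K$ annihilates $\mathcal DX_0$, by (5.7).

Put $Z=\ker\Theta_+\oplus\ker\Theta_-$. By (V3), $Z$ has real dimension $4n$ and the operators $\Theta_\pm$ are onto. The snake lemma, applied to the maps that take limits, gives an exact sequence
$$0\to\mathcal K_0\to\mathcal K\to Z\to\mathcal K^*\to\operatorname{coker}\mathcal D\to0.$$
The map $Z\to\mathcal K^*$ is given by the right side of (5.7). That form is nondegenerate on $Z$, because the spaces $\ker\Theta_\pm$ are complex. The image of $Z$ is therefore the annihilator of $\mathcal K_0$, and $\operatorname{coker}\mathcal D\cong\mathcal K_0^*$.

Exactness at $Z$ now says that $4n=2(\dim\mathcal K-\dim\mathcal K_0)$. Hence the index is $2n$. ∎

## 6 The moduli space

For $t=1$, let $\tilde{\mathcal M}$ be the space of pairs $(q,[c])$ with $c$ admissible of a fixed vortex number $n$.

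For $t=0$, a solution with $\psi=0$ forces $[w]=[F_{A_0}]$ in $H^2(M;\mathbb R)$. We remove from $\mathcal P$ this closed affine condition, which has codimension $b_1(M)>1$. What remains is open, dense and path connected. We let $\tilde{\mathcal M}$ be the space of all pairs $(q,[c])$ over it.

In both cases $\tilde{\mathcal M}$ is Hausdorff and second countable.

### 6.1 Smoothness

Fix $(q,[c])\in\tilde{\mathcal M}$. Define $\mathcal F(q',\xi)$ by (2.3), using the parameter $q'$ in the last two components.

**6.1.1 Proposition.** *The map $(q',\xi)\mapsto(q',[c+\xi])$ is a homeomorphism from a neighborhood of $(q,0)$ in $\mathcal F^{-1}(0)$ onto a neighborhood of $(q,[c])$ in $\tilde{\mathcal M}$. For $t=1$, the maps $\partial_\pm$ on this neighborhood are restrictions of smooth functions of $\xi\in X$.*

*Proof.* For $t=0$ this is the slice of §4.1, since (2.4) forces $\phi=0$.

Let $t=1$. We have
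$$\mathcal F(q',\xi)=\mathcal D\xi+\mathcal Q(\xi,\xi)+\mathcal E(q',\xi).$$
Here $\mathcal E$ is the sum of $-*(w'-w)$ and a first-order expression that is supported in $K$ and vanishes when $g'=g$. So $\mathcal F:\mathcal P\times X\to Y$ is smooth.

At a zero of $\mathcal F$ the function $\phi$ tends to zero at infinity. By (2.4) and the maximum principle, $\phi=0$. Thus $c+\xi$ is a solution, and by elliptic regularity it depends continuously on $(q',\xi)$ in $H^2_{loc}$.

Its limiting vortices are $v_\pm+\xi^\pm$. Their moduli are uniformly Lipschitz and $L^2$-close to $|\alpha_\pm|$, hence uniformly close to $|\alpha_\pm|$. So for small $\xi$ they are finite, with all centers in a fixed disc. By Lemma A.1 their vortex number is $n$ and their centers depend smoothly on $\xi$. The map is injective by Proposition 4.2.1(2).

It remains to show that the image is a neighborhood and the inverse is continuous. Let $(q_i,[c_i])\to(q,[c])$. Proposition 4.2.1(1) gives $\xi_i\to0$ in $U^1$ with $\mathcal F(q_i,\xi_i)=0$. Interior regularity gives $\sup_y[\xi_i]_2\to0$. By (5.4) and (5.5),
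$$N(\xi_i)\le CE\big(r_i+\varepsilon_iN(\xi_i)\big),\qquad r_i=N'(\mathcal E(q_i,\xi_i))+\mu[\xi_i]_1,$$
where $\varepsilon_i\to0$ and $\|r_i\|_1\to0$. The sequence $N(\xi_i)$ is bounded, so we may iterate this inequality. We obtain $\|N(\xi_i)\|_1\le C\|r_i\|_1$, and so $\xi_i\to0$ in $X$. The same argument applies at every point of the image. ∎

**6.1.2 Lemma.** *If $\xi=(\phi,a,\eta)\in\ker\mathcal D$, then $\phi=0$. If also $da=0$, then $\xi=0$.*

*Proof.* The operator $\Delta+2|\psi|^2$ is injective, so $\phi=0$ by (2.4).

Suppose $da=0$. On a ball in $M$ write $a=df$ and put $\eta'=\eta-if\psi$. The equation $\mathcal D\xi=0$ gives $D_A\eta'=0$ and $\tau(\psi,\eta')=0$. Where $\psi\ne0$, the second equation says that $\eta'=i\lambda\psi$ with $\lambda$ real. The first equation then says that $d\lambda=0$. By unique continuation, $\eta'=i\lambda\psi$ on the whole ball, for a single constant $\lambda$.

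Thus locally $(a,\eta)=d_c\gamma$. The function $\gamma$ is unique, because $\psi$ vanishes on no open set, so it is defined on all of $M$. The gauge condition reads $(\Delta+2|\psi|^2)\gamma=0$.

For $t=0$ we have $d\gamma\in H^1(\hat M)$, so $\gamma\in H^2(\hat M)$. For $t=1$, the bounds on $d\gamma$ and $\gamma\psi$, with the lower bound for $\psi$ on cubes, show that $[\gamma]_0$ is bounded. In either case $\gamma=0$. ∎

**6.1.3 Theorem.** *The space $\tilde{\mathcal M}$ is a smooth Banach manifold. Its projection to $\mathcal P$ is Fredholm, of index $0$ for $t=0$ and of index $2n$ for $t=1$.*

*Proof.* The cokernel of $\mathcal D$ is represented by elements $u=(0,a,\eta)$ of its kernel. Vary $w$ by $d\vartheta$, where $\vartheta$ is a smooth compactly supported 1-form. The resulting variation of $\mathcal F$ pairs with $u$ to give $-\int d\vartheta\wedge a$. For $t=0$ we also vary $\hat a$ so as to keep $A$ fixed. This is allowed because $a_{d\vartheta}$ is $O(|x|^{-2})$, with derivative $O(|x|^{-3})$, and so lies in $H^1(\hat M)$.

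If all these pairings vanish, then $da=0$, and $u=0$ by Lemma 6.1.2. So $d\mathcal F$ is onto, even with $g$ held fixed. The zero sets in Proposition 6.1.1 are therefore manifolds near $(q,0)$, and their projections have the index of $\mathcal D$.

To compare these charts, consider the gauge invariant functions
$$\lambda_\vartheta(c)=\int F_A\wedge\vartheta.$$
They are smooth in every chart. By Lemma 6.1.2, finitely many of them have differentials forming a basis of $(\ker\mathcal D)^*$. Together with $q$, these embed a smaller chart as a submanifold of $\mathcal P\times\mathbb R^k$. It follows that the transition maps are smooth. ∎

Call $q$ *regular* if $\mathcal D$ is onto at every solution in its moduli space. By the Sard–Smale theorem and the countability of the set of $n$, regular pairs are generic. For regular $q$ the moduli space is a 0-manifold when $t=0$. When $t=1$, $\mathcal M^n$ is a $2n$-manifold on which $\partial_\pm$ are smooth. This proves (b)(1).

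### 6.2 Compactness and invariance

For $t=0$, the projection $\tilde{\mathcal M}\to\mathcal P$ is proper, by Proposition 4.1.1. For $t=1$, the map
$$(q,[c])\mapsto(q,\partial_+c)\in\mathcal P\times\mathrm{Sym}^n\mathbb C$$
is proper, by Lemma 3.1.1 and Corollary 3.2.2. This gives the compactness in (a), and proves (b)(2).

Join two regular parameters by a smooth path $q(s)$ in $\mathcal P$, $0\le s\le1$. The map $(s,w)\mapsto q(s)+\sin(\pi s)(0,w)$ is transverse to the projection from $\tilde{\mathcal M}$. For $0<s<1$ this follows from the proof of Theorem 6.1.3, and at the endpoints from regularity. By Sard–Smale, the path given by a small generic $w$ is transverse. The solutions over this path form a cobordism. It is compact for $t=0$, and for $t=1$ it is proper over $[0,1]\times(\mathrm{Sym}^n\mathbb C)^2$. This completes the proof of (a).

For (b)(4), rescale each of the two sets of data to $t=1$ as in §2.1. Their coordinates at infinity then differ by a dilation. Pull one set back by a diffeomorphism that is isotopic to the identity and equals this dilation near infinity. Now enlarge $K$, and take for $W$ all closed forms with $\|[w]_1\|_1<\infty$. The two sets of data become points of a single parameter space. They are still regular, since the condition $\mathcal K_0=0$ does not depend on $K$ or $W$.

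The preceding paragraph gives the cobordism. Composing $\partial_\pm$ with an $s$-dependent dilation restores the original coordinates at its two boundaries. This proves (b)(4).

**6.2.1 Remark.** In (a) one may take for $w$ the restriction of a smooth closed form on $\hat M$. The mod 2 count of $\mathcal M_{g,w}$ is therefore the ordinary Seiberg–Witten invariant of $\hat M$, reduced mod 2.

### 6.3 The ends of the moduli space

Let $t=1$ and let $q$ be regular. Consider a sequence $[c_i]$ that leaves every compact subset of $\mathcal M^n$. By Lemma 3.1.1 and Corollary 3.2.2, a subsequence converges locally to some $[c]\in\mathcal M^p$ with $p<n$. Of the centers in $\partial_+c_i$, exactly $p$ converge to $\partial_+c$. The other $n-p$ go to infinity.

Choose $2p$ functions $\lambda=(\lambda_{\vartheta_1},\dots,\lambda_{\vartheta_{2p}})$ that form a chart of $\mathcal M^p$ near $[c]$. Since $\lambda(c_i)\to\lambda(c)$, for large $i$ we can define near $[c_i]$ a smooth map
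$$\Phi:\mathcal M^n\to\mathcal M^p\times\mathrm{Sym}^{n-p}\mathbb C.$$
Its first component is the point of the chart with the same value of $\lambda$. Its second component consists of the $n-p$ distant centers of $\partial_+$.

**6.3.1 Proposition.** *For large $i$, the map $\Phi$ is a local diffeomorphism at $[c_i]$.*

*Proof.* Both sides have dimension $2n$, so it suffices to show that $d\Phi$ is injective. Suppose instead that, along a subsequence, there are $\xi_i\in\ker\mathcal D_{c_i}$ with $d\Phi(\xi_i)=0$ and $\|\xi_i\|_{U^1}=1$.

By interior estimates, a further subsequence converges in $H^1_{loc}$ to a $U^1$ solution of $\mathcal D_c\xi=0$. This $\xi$ is tangent to $\mathcal M^p$ and satisfies $d\lambda(\xi)=0$. So $\xi=0$.

It follows that $\|\mu[\xi_i]_1\|_1\to0$. The constants in Lemma 5.1.2 are uniform, so (5.5) gives $\|N(\xi_i)\|_1\to0$. Integrating $\nabla_3(\xi_i)_1$ upward from a fixed height shows that $\xi_i^+\to0$ in $L^2$ on every disc.

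The distant centers have zero derivative along $\xi_i^+$. Lemma A.2 therefore gives $\xi_i^+\to0$ in $H^1(\mathbb C)$. Now (5.6) gives $\|\xi_i\|_{U^1}\to0$, which is a contradiction. ∎

If (b)(3) were false, some sequence leaving every compact set would consist of points with no such product neighborhood. Proposition 6.3.1 rules this out. The theorem is proved. ∎

## Appendix: Vortex solutions on $\mathbb C$

A *vortex* is a solution $(A,\alpha)$ on $\mathbb C$ of
$$\nabla_{\bar z}\alpha=0,\qquad F_{12}=1-|\alpha|^2.$$
We call it *finite* if $|\alpha|\to1$ at infinity. Its *centers* are the zeros of $\alpha$, and its *vortex number* $n$ is their number, counted with multiplicity. We give $\mathrm{Sym}^n\mathbb C$ the smooth structure of the space of monic polynomials of degree $n$.

**(V1)** [T1, JT] Taking centers is a bijection from gauge classes of finite vortices to $\coprod_n\mathrm{Sym}^n\mathbb C$. A finite vortex satisfies $|\alpha|\le1$ and $\int(1-|\alpha|^2)=2\pi n$.

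**(V2)** A sequence of vortices of number $n$ subconverges locally, modulo gauge, to a finite vortex. Its centers are the finite limits of the centers of the sequence. There is a radius $r_n$ such that, at distance at least $r_n$ from the centers $z_j$, we have $|\alpha|\ge\frac34$, and $\log|\alpha|$ and its first two derivatives are bounded by $C_n\sum_je^{-|z-z_j|}$. Consequently, if the centers converge in $\mathrm{Sym}^n\mathbb C$, the distances $d_y$ to the limiting vortex tend to zero in $\ell^2(\mathbb Z^2)$.

These facts follow from (V1). Local convergence comes from $|\alpha|\le1$ and elliptic estimates. The limit has $1-|\alpha|^2\in L^1$, so it is finite, and Hurwitz's theorem locates its centers. A limit of translates with no centers has $|\alpha|\equiv1$, which gives $r_n$. Where $|\alpha|\ge\frac34$, the function $u=-\log|\alpha|^2\ge0$ satisfies
$$\Delta u=-2(1-e^{-u})\le-u.$$
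The maximum principle and interior estimates give the exponential bounds. For the last assertion, use local convergence on a large disc, and the gauge $\alpha>0$ outside it.

**(V3)** [T3, §2] At a finite vortex of number $n$, the complex linear operator $\Theta:H^1\to L^2$ of (5.2) is onto, and its kernel has complex dimension $n$.

**A.1 Lemma.** *Fix a finite vortex and a disc containing its centers. Let $\xi=(b,\eta)\in H^1(\mathbb C)$ be small, with $(\nabla_{\bar z}-ib)(\alpha+\eta)=0$. Then $\alpha+\eta$ has $n$ zeros in the disc, and their monic polynomial $P_\xi$ is the restriction of a smooth function of $\xi$. If $\dot P$ is the derivative of this polynomial along $(b,\eta)\in\ker\Theta$, then $\eta/\alpha-\dot P/P_0$ is bounded near each center.*

*Proof.* On a larger disc, choose a nowhere vanishing holomorphic section $e$. Use the Cauchy transform to solve $\nabla_{\bar z}k=ib$ there, with $k\in H^2\subset C^0$ depending linearly on $b$. The function
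$$G_\xi=e^{-k}(\alpha+\eta)/e$$
is holomorphic and depends smoothly on $\xi$. Rouché's theorem and the contour integrals for the power sums of its zeros give the first assertion. For the second, write $G_\xi$ as $P_\xi$ times a nowhere vanishing holomorphic function, and take the logarithmic derivative with respect to $\xi$. ∎

**A.2 Lemma.** *Suppose the annulus $r\le|z|\le2r$ has distance at least $r_n$ from the centers. Let $\xi\in\ker\Theta$, and suppose that the factor of $P$ belonging to the centers outside the annulus has zero derivative along $\xi$. Then*
$$\|\xi\|_{H^1(\mathbb C)}\le C(n,r)\,\|\xi\|_{L^2(|z|<2r)}.$$

*Proof.* By Lemma A.1, the function $\gamma=\eta/\alpha$ is bounded near the outer centers. The equation $\Theta\xi=0$ says that
$$\nabla_{\bar z}\gamma=ib,\qquad-\nabla_z\nabla_{\bar z}\gamma+2|\alpha|^2\gamma=0.$$
The singularities of $\gamma$ in $|z|>r$ are therefore removable.

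Let $\kappa$ vanish on $|z|\le r$ and equal 1 on $|z|\ge2r$. Testing the second equation against $\kappa^2\gamma$ gives
$$\int\kappa^2\big(|b|^2+2|\eta|^2\big)=\int\kappa^2\big(|\nabla_{\bar z}\gamma|^2+2|\alpha|^2|\gamma|^2\big)\le C\int|d\kappa|^2|\gamma|^2.$$
Since $|\alpha|\ge\frac34$ on the annulus, this bounds $\|\xi\|_{L^2(\mathbb C)}$ as required. The elliptic estimate for $\Theta$ then bounds the $H^1$ norm. ∎
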